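\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tb}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of Dahlberg's bilinear estimate]{A short proof of Dahlberg's bilinear estimate for complex elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\dv A(x)\nabla$ act in $\R^{n+1}$, $n\geq 2$, where $A$ is a small, complex, $t$-independent perturbation of a real symmetric elliptic matrix. We give a short proof of Hofmann's theorem that solutions of $Lu=0$ in the upper half-space satisfy Dahlberg's bilinear estimate. We start from the layer potential bounds on which the original proof rests. A partition of unity in $t$ with three vanishing moments, and one application of Green's identity, then reduce the theorem to a classical square function estimate for a scalar kernel. Neither the Poisson semigroup nor a functional calculus is used.
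\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In \cite{D}, Dahlberg proved that the integral of $\nabla u\cdot\overline{\bv}$ over a Lipschitz graph domain, with $u$ harmonic and $\bv$ an arbitrary vector field, is controlled by square functions and non-tangential maximal functions. Hofmann \cite{H} extended this estimate to equations with rough coefficients, and the purpose of this note is to give a simpler proof of his theorem. The operators in question are
$$L=-\dv A\nabla\quad\text{in }\R^{n+1}=\{(x,t):x\in\R^n,\ t\in\R\},\quad n\geq2,$$
where $A=A(x)$ is a measurable, complex $(n+1)\times(n+1)$ matrix which does not depend on $t$, and where, for some $0<\lambda\leq\Lambda<\infty$,
\begin{equation}\label{ellip}
\Re e\,\big(A(x)\xi\cdot\overline{\xi}\big)\geq\lambda|\xi|^2\quad(x\in\R^n,\ \xi\in\mathbb{C}^{n+1}),\qquad\|A\|_\infty\leq\Lambda.
\end{equation}
For $F$ defined in $\R^{n+1}_+=\R^n\times(0,\infty)$, put
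$$N_*F(y)\equiv\sup_{|x-y|<t}|F(x,t)|,\qquad
\tb{F}\equiv\left(\iint_{\R^{n+1}_+}|F(x,t)|^2\,\frac{dx\,dt}{t}\right)^{1/2}.$$
The result to be proved is the main theorem of \cite{H}.

\begin{theorem}\label{main}
There are positive constants $\epsilon_0$ and $C$, depending only on $n,\lambda,\Lambda$, with the following property. Let $\|A-A_0\|_\infty\leq\epsilon_0$, where $A_0$ is real, symmetric, bounded, elliptic and $t$-independent. If $Lu=0$ in $\R^{n+1}_+$ and $\bv\in W^{1,2}_{loc}(\R^{n+1}_+,\mathbb{C}^{n+1})$, then
$$\left|\iint_{\R^{n+1}_+}\nabla u\cdot\overline{\bv}\,dx\,dt\right|\leq C\sup_{t>0}\|u(\cdot,t)\|_{L^2(\R^n)}\Big(\tb{t\nabla\bv}+\|N_*\bv\|_{L^2(\R^n)}\Big)$$
whenever the norms on the right are finite.
\end{theorem}

The integral is the limit, as $\delta\to0$ and $R\to\infty$, of the integrals over $\R^n\times(\delta,R)$. We shall prove that this limit exists.

If $|\nabla A|^2\,t\,dx\,dt$ is a Carleson measure, one can solve the equation for $\partial_t^2u$ and integrate by parts; see Shen \cite{S}. For rough $t$-independent coefficients we know of two proofs. Hofmann integrates by parts repeatedly in $t$, and then solves the Dirichlet problem afresh from each height. This leads to the full gradient of a single layer potential, whose kernel has no pointwise bounds, and a dyadic freezing and unfreezing of $\bv$ is needed to remove the gradient. Auscher \cite{A2} passes to a first order system. He uses its holomorphic functional calculus and solution formula from \cite{AAM1}, together with the off-diagonal estimates and principal part approximation of \cite{AAM2}. His theorem also covers systems, which we do not consider.

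Our argument is as follows. We write $1=\int_0^\infty\psi(s/t)\,dt/t$, where $\psi$ is the third derivative of a bump function. At the scale $t$, the only term that needs the equation is the pairing of $\partial_su(x,s)$ with $\psi(s/t)\,v_{n+1}(x,t)$. We write the latter function as $L^*Z$ and apply Green's identity, which moves the pairing to a slab below the support of $\psi(s/t)$. There the three derivatives in $\psi$ fall on the fundamental solution, and we are left with a scalar kernel having good pointwise bounds. Solvability of the Dirichlet problem is used only to bound $\tb{t\nabla u}$.

The idea of transferring $t$-derivatives to the adjoint single layer potential, and comparing the result with its action on constants, is taken from \cite{H}. What is different here is the way the transfer is made. As in \cite{H}, we quote the layer potential theory of \cite{AAAHK}; everything after that is proved in full.

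Section \ref{s2} lists the quoted results, and Section \ref{s3} contains the proof of Theorem \ref{main}. In Section \ref{s4} we record what the argument gives when the Dirichlet problem is not assumed to be solvable.

We end this introduction with some notation. Constants $C$ depend only on $n,\lambda,\Lambda$. We write $F(t)\equiv F(\cdot,t)$, and $\|\cdot\|_2$ and $\langle f,g\rangle\equiv\int_{\R^n}f\cdot\overline{g}$ denote the norm and inner product of $L^2(\R^n)$. The full gradient is $\nabla=(\nabla_x,\partial_t)$, and correspondingly $\bv=(\bv_\|,v_{n+1})$. The unit vector in the $t$ direction is $e_{n+1}$, and $L^*\equiv-\dv A^*\nabla$ is the hermitian adjoint of $L$. Solutions are weak solutions in $W^{1,2}_{loc}$.

\section{Known results on layer potentials}\label{s2}

Let $A$ be as in Theorem \ref{main}, with $\epsilon_0$ small. The De Giorgi--Nash estimates are stable under complex perturbations \cite{A1}, so solutions for $L$ and $L^*$ are locally H\"older continuous, and $L^*$ has a fundamental solution $\Gamma^*(x,t,y,s)=\Gamma^*(x,t-s,y,0)$; see \cite{HK}. The single layer potential of $L^*$ and the double layer potential of $L$ are
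\begin{align*}
S_t^*f(x)&\equiv\int_{\R^n}\Gamma^*(x,t,y,0)\,f(y)\,dy,\\
\mathcal{D}_tf(x)&\equiv-\int_{\R^n}\overline{e_{n+1}\cdot A^*(y)\nabla_{y,s}\Gamma^*(y,s,x,t)|_{s=0}}\;f(y)\,dy.
\end{align*}

\begin{theorem}[\cite{HK,AAAHK}]\label{known}
If $\epsilon_0=\epsilon_0(n,\lambda,\Lambda)$ is small enough, then the following hold.
\begin{enumerate}
\item[(a)] For $G\in C_0^\infty(\R^{n+1})$, the potential $W(s)\equiv\int_\R S^*_{s-r}G(r)\,dr$ satisfies $\nabla W\in L^2(\R^{n+1})$ and $L^*W=G$.
\item[(b)] $|\partial_t^m\Gamma^*(x,t,y,0)|\leq C_m(|t|+|x-y|)^{1-n-m}$ for $m=0,1,2,\dots$.
\item[(c)] $\tb{t\,\partial_t^2S^*_{-t}f}\leq C\|f\|_2$ and $\tb{t\,\partial_t\mathcal{D}_tf}\leq C\|f\|_2$.
\item[(d)] For $f\in L^2(\R^n)$, there is exactly one solution of $Lu=0$ in $\R^{n+1}_+$ such that $\sup_{t>0}\|u(t)\|_2<\infty$ and $u(t)\to f$ as $t\to0$, in $L^2$ and non-tangentially a.e. It has the form $u(t)=\mathcal{D}_th$, with $\|h\|_2\leq C\|f\|_2$.
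\end{enumerate}
\end{theorem}

Part (a) is in \cite[Theorem 3.1]{HK}. Parts (b)--(d) are from \cite{AAAHK}; see Lemma 2.2 and Theorems 1.11--1.13 there. The second estimate in (c) is also contained in \cite[Lemma 3.1]{HMM}.

We use Caccioppoli's inequality in the following form, obtained by summing over cubes. If $J'\subset J$ are intervals, possibly unbounded, and $U$ is a solution for $L$ or $L^*$ in $\R^n\times J$, then
\begin{equation}\label{cacc}
\|\nabla U\|_{L^2(\R^n\times J')}\leq\frac{C}{\dist(J',\R\setminus J)}\,\|U\|_{L^2(\R^n\times J)}.
\end{equation}
For a solution in $\R^{n+1}_+$, take $J'=(2r,3r)$ and $J=(r,4r)$, square, and integrate against $r^2\,dr$. This gives
\begin{equation}\label{cacc2}
\tb{t^2\nabla U}\leq C\tb{tU},
\end{equation}
and the analogue holds in the lower half-space. Recall also that $t$-derivatives of solutions are solutions, since $A$ does not depend on $t$.

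Now set $\Theta_t\equiv t^2\partial_t^3(S^*_{-t})$ for $t>0$, and let $\theta_t(x,y)$ be its kernel. By (b), and by (c) combined with \eqref{cacc2},
\begin{equation}\label{theta}
|\theta_t(x,y)|\leq\frac{Ct^2}{(t+|x-y|)^{n+2}},\qquad\tb{\Theta_tf}\leq C\|f\|_2.
\end{equation}
In particular, the operators $\Theta_t$ are uniformly bounded on $L^2$ and on $L^\infty$.

\section{Proof of Theorem \ref{main}}\label{s3}

We need three lemmas. The first is \cite[Lemma 3.1]{H}, and we include a shortened version of its proof.

\begin{lemma}\label{square}
If $Lu=0$ in $\R^{n+1}_+$ and $M\equiv\sup_{t>0}\|u(t)\|_2<\infty$, then $\tb{t\nabla u}\leq CM$.
\end{lemma}

\begin{proof}
By \eqref{cacc}, $\int_r^{2r}\|\nabla u(t)\|_2^2\,dt\leq CM^2/r$. Hence $t\mapsto u(t)$ is continuous in $L^2$, and $\liminf_{t\to\infty}\|\nabla u(t)\|_2=0$. Since $u$ is also continuous pointwise, Theorem \ref{known}(d) applies to $u(x,t+\tau)$ for each $\tau>0$, and then (c) gives $\int_\tau^\infty(t-\tau)\|\partial_tu(t)\|_2^2\,dt\leq CM^2$. Letting $\tau\to0$, we get $\tb{t\,\partial_tu}\leq CM$. Finally, $\|\nabla u(t)\|_2\leq\int_t^\infty\|\nabla\partial_su(s)\|_2\,ds$, so by Hardy's inequality and \eqref{cacc2},
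\[
\tb{t\nabla u}\leq\tb{t^2\nabla\partial_tu}\leq C\tb{t\,\partial_tu}\leq CM.\qedhere
\]
\end{proof}

The second lemma is the main step. Fix a real function $\rho\in C_0^\infty(3,4)$ with $\int\rho(r)r^{-4}\,dr=1/6$, and set $\psi\equiv\rho'''$. Integration by parts shows that
\begin{equation}\label{psi}
\int_0^\infty\psi(r)\,dr=0,\qquad\int_0^\infty\psi(r)\,\frac{dr}{r}=1.
\end{equation}

\begin{lemma}\label{green}
Let $LU=0$ in $\R^{n+1}_+$, with $\tb{tU}<\infty$. Then for all $t>0$ and $g\in L^2(\R^n)$,
$$\left|\int\psi(s/t)\,\langle U(s),g\rangle\,ds\right|\leq C\left(\int_t^{2t}\|U(s)\|_2^2\,s\,ds\right)^{1/2}\int_1^3\|\Theta_{\sigma t}g\|_2\,d\sigma.$$
\end{lemma}

\begin{proof}
We fix $t$ and work in the variables $(x,s)$. By density we may take $g\in C_0^\infty$. Let
$$Z(s)\equiv\int\psi(r/t)\,S^*_{s-r}g\,dr.$$
By Theorem \ref{known}(a), $L^*Z=\psi(s/t)g(x)$ and $\nabla Z\in L^2(\R^{n+1})$. Also $Z\in L^2(\R^{n+1})$, because $Z$ is the $s$-derivative of the potential of $t\rho''(s/t)g(x)$. For $t<s<2t$, three integrations by parts in $r$ give
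$$Z(s)=-t^3\int_{3t}^{4t}\rho(r/t)\,\frac{\Theta_{r-s}g}{(r-s)^2}\,dr.$$
Here $t<r-s<3t$, and therefore
\begin{equation}\label{Z}
\|Z(s)\|_2\leq Ct^2\int_1^3\|\Theta_{\sigma t}g\|_2\,d\sigma,\qquad t<s<2t.
\end{equation}

Choose a smooth real $\eta(s)$ with $\eta=0$ for $s\leq4t/3$, $\eta=1$ for $s\geq5t/3$, and $|\eta'|\leq C/t$. By \eqref{cacc2}, $\eta U\in W^{1,2}(\R^{n+1})$. We may thus test the equation for $Z$ with $\eta U$, and the equation for $U$ with $\eta Z$, to obtain
\begin{align*}
\int\psi(s/t)\,\langle U(s),g\rangle\,ds
&=\iint\Big(A\nabla(\eta U)\cdot\overline{\nabla Z}-A\nabla U\cdot\overline{\nabla(\eta Z)}\Big)\,dx\,ds\\
&=\iint\eta'(s)\Big(U\,Ae_{n+1}\cdot\overline{\nabla Z}-\overline{Z}\,A\nabla U\cdot e_{n+1}\Big)\,dx\,ds.
\end{align*}
In the slab $\Sigma\equiv\R^n\times(t,2t)$ we have $LU=L^*Z=0$. By \eqref{cacc}, the last integral is therefore at most $Ct^{-2}\|U\|_{L^2(\Sigma)}\|Z\|_{L^2(\Sigma)}$ in modulus, and \eqref{Z} completes the proof.
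\end{proof}

The third lemma is classical in substance. Its proof combines the Coifman--Meyer device \cite{CM} of subtracting the action on constants with the Carleson measure argument of Fefferman and Stein \cite{FS}, which we run directly on the level sets of $N_*w$.

\begin{lemma}\label{carleson}
For $w\in W^{1,2}_{loc}(\R^{n+1}_+)$ with $N_*w\in L^2$, and for $1\leq\sigma\leq3$,
$$\tb{\Theta_{\sigma t}w(t)}\leq C\big(\tb{t\nabla_xw}+\|N_*w\|_2\big).$$
\end{lemma}

\begin{proof}
We use only \eqref{theta}, which the family $\Theta_{\sigma t}$ satisfies uniformly in $\sigma$, so we may take $\sigma=1$. Write
$$\big(\Theta_tw(t)\big)(x)=w(x,t)\,\Theta_t1(x)+\int_{\R^n}\theta_t(x,x+h)\big(w(x+h,t)-w(x,t)\big)\,dh.$$
By Minkowski's inequality, the $L^2(dx)$ norm of the integral is at most
$$C\int_{\R^n}\frac{t^2|h|\,dh}{(t+|h|)^{n+2}}\;\|\nabla_xw(t)\|_2=Ct\,\|\nabla_xw(t)\|_2.$$

For the other term, let $\alpha>0$, $E\equiv\{N_*w>\alpha\}$ and $d(x)\equiv\dist(x,E^c)$. If $|w(x,t)|>\alpha$, then $E$ contains the ball $\{y:|y-x|<t\}$, so that $x\in E$ and $t\leq d(x)$. The kernel bound gives $|\Theta_t1_{E^c}(x)|\leq Ct^2/d(x)^2$ for $x\in E$. Hence
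$$\iint_{\{|w|>\alpha\}}|\Theta_t1|^2\,\frac{dx\,dt}{t}\leq2\tb{\Theta_t1_E}^2+C\int_E\int_0^{d(x)}\frac{t^3}{d(x)^4}\,dt\,dx\leq C|E|.$$
Integrating against $2\alpha\,d\alpha$, we obtain $\tb{w\,\Theta_t1}^2\leq C\|N_*w\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F(s)\equiv\langle\nabla u(s),\bv(s)\rangle$. In view of Lemma \ref{square}, we need only show that, when the norms on the right are finite, the following limit exists and satisfies
\begin{equation}\label{goal}
\Big|\lim_{\delta\to0,\,R\to\infty}\int_\delta^RF(s)\,ds\Big|\leq C\tb{t\nabla u}\big(\tb{t\nabla\bv}+\|N_*\bv\|_2\big).
\end{equation}
Since $\|\bv(s)\|_2\leq\|N_*\bv\|_2$ for a.e.\ $s$, we have $F\in L^1(\delta,R)$ and $\bv\in W^{1,2}(\R^n\times(\delta,R))$ whenever $0<\delta<R<\infty$. Put
$$a(t)\equiv\left(\int_t^{4t}\|\nabla u(s)\|_2^2\,s\,ds\right)^{1/2},\qquad
b(t)\equiv\left(\int_t^{4t}\|\nabla\bv(s)\|_2^2\,s\,ds\right)^{1/2}.$$
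The norms of $a$ and $b$ in $L^2(dt/t)$ are $\sqrt{\log4}\,\tb{t\nabla u}$ and $\sqrt{\log4}\,\tb{t\nabla\bv}$. By Cauchy--Schwarz,
\begin{equation}\label{ab}
\int_t^{4t}\|\nabla u(s)\|_2\,ds\leq Ca(t),\qquad\int_t^{4t}\|\nabla\bv(s)\|_2\,ds\leq Cb(t).
\end{equation}

For a.e.\ $t$, we split $I(t)\equiv\int\psi(s/t)F(s)\,ds$ as
\begin{multline*}
\int\psi(s/t)\,\langle\nabla u(s),\bv(s)-\bv(t)\rangle\,ds
+\int\psi(s/t)\,\langle\nabla_xu(s),\bv_\|(t)\rangle\,ds\\
+\int\psi(s/t)\,\langle\partial_su(s),v_{n+1}(t)\rangle\,ds\equiv I_1+I_2+I_3.
\end{multline*}
By \eqref{ab}, $|I_1|\leq Ca(t)b(t)$. In $I_2$ we may replace $u(s)$ by $u(s)-u(t)$, because $\int\psi=0$. Integrating by parts in $x$ and using \eqref{ab} again, we get
$$|I_2|=\left|\int\psi(s/t)\,\langle u(s)-u(t),\dv_x\bv_\|(t)\rangle\,ds\right|\leq Ca(t)\,t\,\|\nabla\bv(t)\|_2.$$
Lemma \ref{green}, with $U=\partial_su$ and $g=v_{n+1}(t)$, gives
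$$|I_3|\leq Ca(t)\int_1^3\|\Theta_{\sigma t}v_{n+1}(t)\|_2\,d\sigma.$$
Thus, by Cauchy--Schwarz and Lemma \ref{carleson},
\begin{equation}\label{sum}
\int_0^\infty|I(t)|\,\frac{dt}{t}\leq C\tb{t\nabla u}\big(\tb{t\nabla\bv}+\|N_*\bv\|_2\big).
\end{equation}

It remains to add up the scales. By \eqref{psi}, the function
$$s\longmapsto\int_\delta^R\psi(s/t)\,\frac{dt}{t}=\int_{s/R}^{s/\delta}\psi(r)\,\frac{dr}{r}$$
agrees with $1_{(\delta,R)}$ outside $[\delta,4\delta]\cup[R,4R]$, and it is bounded by $C$. Fubini's theorem and \eqref{ab} now yield
$$\left|\int_\delta^RF(s)\,ds-\int_\delta^RI(t)\,\frac{dt}{t}\right|\leq C\big(a(\delta)+a(R)\big)\|N_*\bv\|_2.$$
The right side tends to zero as $\delta\to0$ and $R\to\infty$, since $\tb{t\nabla u}<\infty$. So the limit in \eqref{goal} exists and equals $\int_0^\infty I(t)\,dt/t$, and \eqref{goal} follows from \eqref{sum}.
\end{proof}

\section{The estimate without solvability of the Dirichlet problem}\label{s4}

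From Theorem \ref{known}, the proof of \eqref{goal} used only (a), (b) and the first estimate in (c). These three statements hold for every $t$-independent $A$ satisfying \eqref{ellip} such that solutions for $L$ and $L^*$ obey the interior De Giorgi--Nash estimates. For (a) and (b) see \cite{HK,AAAHK}, and for the square function estimate see Ros\'en \cite{R} and Grau de la Herr\'an and Hofmann \cite{GH}. Hence \eqref{goal} holds for all such operators and all solutions with $\tb{t\nabla u}<\infty$, with $C$ depending also on the De Giorgi--Nash constants. This includes every real $t$-independent elliptic matrix, symmetric or not.

\end{document}
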